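\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{main}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{notarem}[thm]{Notation and Remarks}
\newtheorem{example}[thm]{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rad}{\operatorname{Rad}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\af}{\mathfrak a}
\newcommand{\cf}{\mathfrak c}
\newcommand{\df}{\mathfrak d}
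\newcommand{\e}{\mathfrak e}
\newcommand{\f}{\mathfrak f}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kf}{\mathfrak k}
\newcommand{\lf}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\rf}{\mathfrak r}
\newcommand{\s}{\mathfrak s}
\newcommand{\tf}{\mathfrak t}
\newcommand{\uf}{\mathfrak u}
\newcommand{\w}{\mathfrak w}
\newcommand{\z}{\mathfrak z}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spf}{\mathfrak{sp}}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\HH}{\mathbf H}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}

\begin{document}

\title{Maximal isometry algebras of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two questions about a connected Lie group: (i) What are the largest isometry algebras of its left-invariant Riemannian metrics? (ii) Does one of them contain all the others? We answer both for every connected Lie group. The maximal isometry algebras are finite in number and can be read off from a Dynkin diagram attached to the group.

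Gordon and Jablonski asked whether the answer to (ii) is always yes. It is not, and the smallest counterexample has dimension $17$. The answer is yes unless the Levi factor has one of the seven simple ideals $\slf(2,\C)$, $\slf(3,\C)$, $\slf(n,\R)$ with $3\le n\le 7$. Every semisimple algebra with such an ideal is the Levi factor of a counterexample.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How symmetric can a left-invariant Riemannian metric on a connected Lie group $H$ be? The isometry group may be much larger than the group generated by translations and automorphisms, as the hyperbolic plane shows. Call the Lie algebra of the isometry group of a left-invariant metric an \emph{isometry algebra} of $H$, and call it \emph{maximal} if it is not isomorphic to a proper subalgebra of another one. We ask:
\begin{itemize}
\item[(Q1)] What are the maximal isometry algebras of $H$?
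\item[(Q2)] When is there only one, up to isomorphism?
\end{itemize}

\subsection{Previous work.}
The isometry algebras are well understood when $H$ is compact \cite{OT76,Oze77}, semisimple of noncompact type \cite{Gor80} or nilpotent \cite{Wil82}, and for a class of groups with nilpotent radical \cite{Gor81}. Gordon and Wilson developed a structure theory for the isometry group of a given solvmanifold \cite{GW88}, and studied the position of a general transitive group in the full isometry group \cite{GW85}.

Gordon and Jablonski compared the isometry groups of different metrics on the same group in \cite{GJ19,GJ21}. The second paper contains the following notion.

\begin{defin}
A left-invariant metric on $H$ is \emph{infinitesimally maximally symmetric} if every isometry algebra of $H$ embeds in its isometry algebra.
\end{defin}

Thus (Q2) asks when such a metric exists. Gordon and Jablonski proved existence for semisimple groups, for certain groups with nilpotent radical, and for simply-connected solvable groups that carry a left-invariant Ricci soliton. In the last case the soliton itself has the property. Jablonski \cite{Jab19} treated simply-connected unimodular solvable groups. The analogous statements for isometry \emph{groups} can fail, even for compact and for solvable groups \cite{GJ19,GJ21}. No such failure was known for isometry algebras, and \cite[Open Question 1.5]{GJ21} asks whether infinitesimally maximally symmetric metrics exist on all Lie groups. (That paper also announces work in progress by Epstein and Jablonski, which we have not seen.)

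\subsection{New results.}

\subsubsection{Addressing Question (Q1).}
Let $\h_{nc}\times\h_c$ be a Levi factor of the Lie algebra $\h$ of $H$, split into its noncompact and compact parts. Without reference to any metric, we attach to $H$ a Lie algebra
$$\p=(\f\times\cf)\ltimes\rf,$$
with $\f$ semisimple of noncompact type, $\cf$ compact and $\rf$ completely solvable. Let $\Delta$ be the set of simple restricted roots of $\f$. A subset $J\subset\Delta$ determines a parabolic subalgebra of $\f$. We write $\p_J$ for its preimage in $\p$, $\f_J$ for the noncompact part of its semisimple Levi factor, and $\kf_J$ for a maximal compactly embedded subalgebra of $\f_J$. The construction also yields a subset $I\subset\Delta$ with $\f_I\simeq\h_{nc}$. See Definition~\ref{def:data}.

\begin{defin}\label{def:adm}
For $J\subset\Delta$, set
$$\e_J=\p_J\times\kf_I\times\h_c\times\h_c .$$
We call $J$ \emph{admissible} if $I\subset J$ and $\kf_I$ is a \emph{retract} of $\kf_J$, that is, some homomorphism $\kf_J\to\kf_I$ is the identity on $\kf_I$. Automorphisms of $\e_\Delta$ act on the quotient $\f$ and so on its diagram. Let $\Sigma$ be the resulting group of permutations of $\Delta$.
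\end{defin}

\begin{main}\label{main}
Let $H$ be a connected Lie group.
\begin{enumerate}
\item Every isometry algebra of $H$ embeds in $\e_J$ for some admissible $J$.
\item If $J$ is admissible, then $\e_J$ embeds in an isometry algebra of $H$.
\item $\e_J$ embeds in $\e_{J'}$ if and only if $\sigma(J)\subset J'$ for some $\sigma\in\Sigma$.
\end{enumerate}
\end{main}

Hence the maximal isometry algebras are the $\e_J$ for which $J$ is admissible and no $\Sigma$-translate of $J$ lies in a larger admissible set. In particular, there are finitely many.

\subsubsection{Addressing Question (Q2).}
By the Main Theorem, $H$ has an infinitesimally maximally symmetric metric if and only if one admissible set contains a $\Sigma$-translate of every other. To make this concrete, call the following seven Lie algebras \emph{critical}:
$$\slf(2,\C),\quad \slf(3,\C),\quad \slf(n,\R)\ \ (3\le n\le7).$$

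\begin{thm}\label{seven}~
\begin{enumerate}
\item A connected Lie group has an infinitesimally maximally symmetric metric if its Levi factor has no critical ideal, or if it is unimodular, or if its dimension is at most $16$.
\item Every semisimple Lie algebra with a critical ideal is the Levi factor of a simply-connected Lie group that has no such metric.
\item Let $H$ be the identity component of the group of block upper triangular matrices in $\operatorname{SL}(5,\R)$ with blocks of sizes $3,1,1$. Then $\dim H=17$, and $H^N$ has exactly $N+1$ maximal isometry algebras. In particular, $H$ has no such metric.
\end{enumerate}
\end{thm}

This settles the question of Gordon and Jablonski. The list stops at $\slf(7,\R)$ because the series $E_n$ stops at $E_8$.

The proof of the Main Theorem has two ingredients. The first is Theorem~\ref{exist}: all the ways of enlarging a completely solvable Lie algebra, in the way that an Iwasawa subalgebra is enlarged to a semisimple algebra, fit into a single one. We prove this by a construction modeled on that of Kac \cite{Kac68}, and use Kostant's theorem \cite{Kst61} to remove a cohomological obstruction. The second ingredient is the theorem of Ozeki and Koszul on factorizations of compact Lie algebras, which produces the retraction in Definition~\ref{def:adm}. Section~\ref{sec:env} constructs $\p$, Section~\ref{sec:adm} deduces Theorem~\ref{seven} from the Main Theorem, and Section~\ref{sec:proof} proves the Main Theorem.

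\section{Envelopes of completely solvable Lie algebras}\label{sec:env}

Lie algebras are real and, unless stated otherwise, finite-dimensional. We write $Z(\g)$ for the center and $\Out(\g)=\Der(\g)/\ad(\g)$. A \emph{compact algebra of derivations} is the Lie algebra of a compact group of automorphisms. We freely use the conjugacy of Levi factors, the conjugacy of maximal compact subgroups of a real algebraic group, and Mostow's theorem \cite{Mos56} that a compact group of automorphisms preserves some Levi factor.

\subsection{Background on Iwasawa subalgebras}

\begin{notarem}
Let $\f$ be semisimple of noncompact type, possibly zero, with Iwasawa decomposition $\kf+\af+\n$. We call $\q=\af+\n$ an \emph{Iwasawa subalgebra}. Let $\m$ be the centralizer of $\af$ in $\kf$, let $\f^\lambda$ be the restricted root spaces, and let $H_\alpha\in\af$ be the coroot of a simple root $\alpha$.

For a set $J$ of simple roots, $\f_J$ is the subalgebra generated by the $\f^{\pm\alpha}$ with $\alpha\in J$, and $\kf_J=\kf\cap\f_J$. The algebra $\f_J$ is of noncompact type, its simple ideals correspond to the components of $J$, and it is a Levi factor of the subalgebra $\f_J+\q$. We write $\f_\alpha=\f_{\{\alpha\}}$ and $\m_\alpha=\m\cap\f_\alpha$. Then $[\f^\alpha,\f^{-\alpha}]=\R H_\alpha+\m_\alpha$ and $\m=\sum\m_\alpha$. In every finite-dimensional representation of $\f$, the algebra $\af$ is diagonalizable, while $\kf$ and $\m$ generate compact groups.
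\end{notarem}

The next lemma is standard; compare \cite[Lemma 5.4]{GJ19}.

\begin{lemma}\label{epi}~
\begin{enumerate}
\item In a finite-dimensional $\f$-module, a vector killed by $\q$ is killed by $\f$.
\item Two subalgebras of noncompact type in a Lie algebra coincide if they share an Iwasawa subalgebra. Two homomorphisms defined on $\f$ coincide if they agree on $\q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The orbit of the vector under $KAN$ is compact. So the vector is fixed by all diagonalizable one-parameter subgroups, and these generate the group.

(ii) Call the subalgebras $\f$ and $\f'$. By (i), $\f'$ kills the line $\Lambda^{\dim\f}\f$, so it normalizes $\f$. Then $\f\cap\f'$ is an ideal of $\f'$ containing $\q$, so $\f'\subset\f$. Equality follows by symmetry. For homomorphisms, apply this to their graphs.
\end{proof}

\begin{lemma}\label{einstein}~
\begin{enumerate}
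\item Every compact subgroup of $\Aut(\q)$ has a conjugate that extends to $\f$.
\item If $\q$ is also an Iwasawa subalgebra of $\f'$, then some isomorphism $\f\to\f'$ restricts to an element of the identity component of $\Aut(\q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symmetric space of $\f$ is a left-invariant Einstein metric on the simply-connected group of $\q$, with isometry algebra $\f$. By \cite{GJ19}, its isometry group contains that of any left-invariant metric, up to conjugation by an automorphism. This gives (i). It also shows that every component of $\Aut(\q)$ contains an element that extends to $\f$. The Einstein metric is unique up to scaling and automorphism \cite{Heb98,Ale71}, and (ii) follows.
\end{proof}

\subsection{Envelopes and their types}
For the rest of this section, $\s$ is completely solvable. The following definition isolates the noncompact part of the isometry algebra of a completely solvable solvmanifold, as described in \cite{GW88} and \cite[Proposition 2.9]{GJ21}.

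\begin{defin}
An \emph{envelope} of $\s$ is a Lie algebra $\g\supset\s$ with a Levi decomposition $\g=\f\ltimes\rf$ such that $\f$ is of noncompact type and $\s=\q\ltimes\rf$ for an Iwasawa subalgebra $\q$ of $\f$. Its \emph{type} is the set of simple roots of $\f$, viewed as characters of $\s$. Let $\Delta=\Delta(\s)$ be the union of the types of all envelopes.
\end{defin}

If $J$ is contained in the type of $\g$, then $\f_J+\s$ is an envelope of type $J$. A nonzero ideal of $\g$ meets $\s$, since an ideal that misses $\rf$ is an ideal of $\f$. By Lemma~\ref{epi}, $Z(\s)=Z(\g)$, and an automorphism or derivation of $\g$ is determined by its restriction to $\s$.

Fix a Cartan subalgebra $\s^0$ of $\s$. Each envelope is the sum of its generalized weight spaces $\g^\lambda$ under $\s^0$, and the weights are real characters of $\s$. We always choose $\f$ so that $\af\subset\s^0$ and $\f^\lambda\subset\g^\lambda$ for all $\lambda$. To see that this is possible, start with any $\f$, and let $\rf^\f$ be its centralizer in $\rf$. The weights vanish on $\n+[\f,\rf]$, so some $X\in\af+\rf^\f$ separates them. The Cartan subalgebra of $\s$ defined by $X$ has the required properties, and it is conjugate to $\s^0$ by an inner automorphism of $\s$.

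For any ideal $V$ of $\g$, the representation theory of $\slf(2,\R)$ gives
\begin{equation}\label{sl2}
V^\lambda=[\f^\alpha,V^{\lambda-\alpha}]\qquad\text{whenever }\lambda(H_\alpha)>0 .
\end{equation}
For $J\subset\Delta$, let $Q_J$ be the set of nonnegative integral combinations of $J$, and let $\ker J$ be the common kernel of $J$. Let $\rf(J)$ be the ideal of $\s$ generated by
$$X_J=(\s^0\cap\ker J)+\sum_{\lambda\notin Q_J}\s^\lambda .$$
For each $\alpha\in\Delta$ we fix an envelope $\g_\alpha=\f_\alpha\ltimes\rf_\alpha$ of type $\{\alpha\}$. No compatibility between these choices is assumed.

\begin{lemma}\label{type}~
\begin{enumerate}
\item Every envelope of type $J$ has radical $\rf(J)$.
\item The span of the weights of $\s$ has an inner product with $\lambda(H_\alpha)=2(\lambda,\alpha)/(\alpha,\alpha)$ for $\alpha\in\Delta$. Distinct $\alpha,\beta\in\Delta$ satisfy $(\alpha,\beta)\le0$, and $\tau=\tr\circ\ad_\s$ satisfies $(\tau,\alpha)>0$. Hence $\Delta$ is a base of a root system.
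\item If $\g\subset\g'=\f'\ltimes\rf'$ are envelopes of types $I$ and $J$, then $I\subset J$ and $\g=\f'_I+\s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The weights of $\s/\rf$ lie in $Q_J$, and $\rf^0=\s^0\cap\ker J$. So $\rf(J)\subset\rf$. If $0\ne\lambda\in Q_J$, then $\lambda(H_\alpha)>0$ for some $\alpha\in J$. Thus \eqref{sl2} and induction on height give $\rf^\lambda\subset\rf(J)$.

(ii) The Killing form $B=\sum(\dim\s^\lambda)\lambda^2$ induces an inner product on the span of the weights. Each string $\sum_k\rf_\alpha^{\lambda+k\alpha}$ is an $\f_\alpha$-module, so $H_\alpha$ has trace zero on it. Hence $\tau(H_\alpha)>0$, and $B(H_\alpha,\cdot)$ vanishes on $\ker\alpha$. The latter gives the formula for $\lambda(H_\alpha)$.

Suppose that $\alpha\neq\beta$ and $(\alpha,\beta)>0$. After interchanging them if necessary, $\beta\ne2\alpha$. Then $\s^\beta\subset\rf_\alpha$, so $\s^\beta\subset[\s^\alpha,\s^{\beta-\alpha}]$ by \eqref{sl2}. Projecting to $\s/\rf_\beta$ shows that $\alpha$ and $\beta-\alpha$ both lie in $\{0,\beta,2\beta\}$, which is impossible. Thus the elements of $\Delta$ make non-acute angles and lie in an open half-space, so they are linearly independent. Finally, the numbers $\beta(H_\alpha)$ are integers.

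(iii) We have $\rf'\subset\rad\g$, so the elements of $I$ are weights of $\s/\rf'$ and lie in $Q_J$. Linear independence gives $I\subset J$. By (i), both $\g$ and $\f'_I+\s$ have radical $\rf(I)$. Apply Lemma~\ref{epi}(ii) in the normalizer of $\rf(I)$, modulo $\rf(I)$.
\end{proof}

\subsection{Existence of a largest envelope}

\begin{thm}\label{exist}
The algebra $\s$ has an envelope of type $\Delta(\s)$.
\end{thm}

Write $Q=Q_\Delta$ and $\rf=\rf(\Delta)\subset\rf_\alpha$. The space $X_\Delta$ is stable under the subalgebra $\f_\alpha^-=\f_\alpha^0+\f_\alpha^{-\alpha}+\f_\alpha^{-2\alpha}$. This follows by comparing weights and noting that all weights vanish on $[\f_\alpha,\rf_\alpha]$. Since $U(\g_\alpha)=U(\s)U(\f_\alpha^-)$, we see that $\rf$ is an ideal of every $\g_\alpha$.

Set $\q=\s/\rf$ and $\q_\alpha=\g_\alpha/\rf$. Each $\q_\alpha$ is an envelope of $\q$, and the following hold.
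\begin{itemize}
\item[(a)] $\q=\af\ltimes\n$, where $\af$ is abelian with basis $(H_\alpha)$ and acts diagonalizably, and the weights of $\n$ lie in $Q\setminus\{0\}$.
\item[(b)] $\rad\q_\alpha=(\af\cap\ker\alpha)+\n^{(\alpha)}$, where $\n^{(\alpha)}$ is the sum of the $\q^\lambda$ with $\lambda\notin\Z\alpha$. The algebra $\f_\alpha$ centralizes the first summand and normalizes the second.
\item[(c)] $\n$ is generated by the spaces $\q^\alpha=\f_\alpha^\alpha$, $\alpha\in\Delta$.
\end{itemize}
Indeed, $\q^0=\s^0/(\s^0\cap\ker\Delta)$ is spanned by the $H_\alpha$, which gives (a). If $k\alpha$, $k>0$, were a weight of $\rad\q_\alpha$, then $-k\alpha$ would be one too. This and Lemma~\ref{epi}(i) give (b). Statement (c) follows from \eqref{sl2}.

For an $\af$-module $L$, write $L^-=\sum_{\lambda\in-Q}L^\lambda$. This includes the zero weight space.

\begin{lemma}\label{triang}
Let $L$ be a Lie algebra, of any dimension, generated by copies of the $\q_\alpha$ that all contain the same copy of $\q$. Then $L=\n\oplus L^-$.
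\end{lemma}

\begin{proof}
Let $T$ be the largest $\n$-submodule of $L$ contained in $\n\oplus L^-$. It contains every $\q_\alpha$, so $T=\n\oplus(T\cap L^-)$. Thus $[T,T]$ is an $\n$-submodule contained in $T+L^-$, and hence in $T$. So $T=L$.
\end{proof}

\begin{lemma}\label{amalg}
There is an algebra $\f$ of noncompact type with Iwasawa subalgebra $\q$ and simple roots $\Delta$ such that the inclusion $\q\to\f$ extends to an embedding of each $\q_\alpha$.
\end{lemma}

\begin{proof}
We use only (a)--(c), and induct on $|\Delta|$. Suppose that some $\f_\alpha$ centralizes $\n^{(\alpha)}$. Then $\q=\q_1\times\q'$ with $\q_1=\q\cap\f_\alpha$ and $\q'=\rad\q_\alpha$. For $\beta\ne\alpha$ we have $(\alpha,\beta)=0$, so $\q\cap\f_\beta\subset\q'$, and $\f_\beta$ centralizes $\q_1$ by Lemma~\ref{epi}. As $Z(\q_1)=0$, we get $\q_\beta=\q_1\times(\f_\beta+\q')$. Apply the inductive hypothesis to $\q'$ and multiply by $\f_\alpha$. We may therefore assume that each $\f_\alpha$ acts faithfully on $\n^{(\alpha)}$.

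\emph{Construction.} Since $\q_\alpha=\q\oplus\kf_\alpha$, the module $U(\q_\alpha)/U(\q_\alpha)\kf_\alpha\simeq U(\q)$ extends the left regular representation of $\q$. It is faithful because its kernel misses $\q$. Take the Lie algebra generated by all the $\q_\alpha$ in $\operatorname{End}U(\q)$, and let $L$ be its quotient by the largest ideal whose weights lie in $-Q$. That ideal misses $\q$, because $\af$ acts faithfully on $\n$. So it misses each $\q_\alpha$. Thus $L=\n\oplus L^-$, and $L^-$ contains no nonzero ideal. An element $X\in L^-$ that commutes with $\n$ generates the ideal $U(L^-)X\subset L^-$, so
\begin{equation}\label{nocent}
\text{no nonzero element of $L^-$ commutes with $\n$.}
\end{equation}
For $\lambda\in-Q$, therefore, $L^\lambda$ embeds in $\bigoplus_\alpha\Hom(\q^\alpha,L^{\lambda+\alpha})$. By induction, all weight spaces are finite-dimensional.

\emph{$L$ is finite-dimensional.} Fix $\alpha$ and let $F_j=\{X\in L:(\ad\n^{(\alpha)})^jX=0\}$. These are $(\f_\alpha+\af)$-modules. They exhaust $L$, as the heights of the weights are bounded above. By faithfulness $F_1\cap\q^\alpha=0$, while $[\q^\alpha,L^-]\subset L^-+\q^\alpha$. So $F_1\cap L^-$ is stable under $\q^\alpha$. A weight vector of maximal height in it would contradict \eqref{nocent}. Hence $F_1\subset\n$. Since $F_{j+1}/F_1$ embeds in $\Hom(\n^{(\alpha)},F_j)$, each $F_j$ is finite-dimensional. The set of weights of $L$ is thus invariant under each simple reflection, and so under the Weyl group of $\Delta$. The longest element takes $-Q$ to $Q$, which contains only finitely many weights. So $\dim L<\infty$.

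\emph{$L$ is semisimple.} Otherwise $\rad L$ meets $\n$. Let $\lambda\in Q\setminus\{0\}$ be a weight of $\rad L$ of least height, and choose $\alpha$ with $\lambda(H_\alpha)>0$. Then $\lambda-\alpha$ is a weight of $\rad L$ and must lie in $-Q$. So $\lambda=\alpha$, and $\rad L$ meets the simple algebra $\f_\alpha$, a contradiction.

\emph{$\q$ is an Iwasawa subalgebra.} The Killing form gives $\dim L^{-\alpha}=\dim L^\alpha$, so $L^{\pm\alpha}\subset\f_\alpha$. These spaces generate $L$. Hence $L$ has no compact ideal, and $L^0$ is the sum of its ideals $[L^\alpha,L^{-\alpha}]=\R H_\alpha+\m_\alpha$. Each $\m_\alpha$ is also an ideal of $L^0$, since it is cut out by the trace on $L^\alpha$. The compact groups generated by the $\m_\alpha$ therefore normalize one another, and their product is compact. So $\af$ is a maximal diagonalizable subalgebra, and $\n$ is the sum of the positive root spaces. Take $\f=L$.
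\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
We first make $\f$ act on $\rf$. The $\g_\alpha$ give homomorphisms $\q_\alpha\to\Out(\rf)$ that agree on $\q$. Let $L\subset\f\times\Out(\rf)$ be generated by their graphs. By Lemma~\ref{triang}, the kernel of $L\to\f$ has weights in $-Q$. This set of weights is invariant under the Weyl group, so it contains only $0$. Thus each $\f_\alpha$ acts trivially on the kernel. The $\f_\alpha$ generate $L$, so $L$ is a perfect central extension of $\f$, and $L\simeq\f$. We obtain a homomorphism $\f\to\Out(\rf)$ extending the given ones. By Levi's theorem it lifts to $\rho:\f\to\Der(\rf)$.

Let $V=Z(\rf)$, and let a bar denote reduction modulo $\rf$. The algebra
$$\{X\in\s:\ad(X)|_\rf=\rho(\bar X)\}$$
is an extension of $\q$ by $V$, with class $c\in H^2(\q,V)$. If $c=0$, then $\s\simeq\q\ltimes_\rho\rf$, and $\f\ltimes_\rho\rf$ is the required envelope. The same construction in $\g_\alpha$ shows that $c$ is the restriction of a class in $H^2(\q_\alpha,V)$. So $c$ is killed by each $\m_\alpha$, and hence by $\m$.

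The algebra $\m+\af$ acts semisimply on cochains, and $\af$ acts trivially on cohomology. Passing to invariant cochains gives
$$H^*(\q,V)^\m=\Lambda\af^*\otimes H^*(\n,V)^{\m+\af}.$$
Kostant's theorem \cite{Kst61} says that, for an irreducible complex module of highest weight $\nu$, the $k$th cohomology of $\n$ is a sum of irreducible $(\m+\af)$-modules of highest weights $w(\nu+\delta)-\delta$. Here $\delta$ is half the sum of the positive roots of $\f^\C$, and $w$ is a Weyl group element of length $k$. Such a weight is zero only if $w=1$ and $\nu=0$. So $c$ is represented by some $\omega\in\Lambda^2\af^*\otimes V^\f$.

Project the coefficients to $V^\f$. Then $\omega(H_\alpha,H_\beta)$ is the bracket of lifts of $H_\alpha$ and $H_\beta$ in a central extension of $\q_\alpha$. Write $H_\beta=tH_\alpha+Y$, where $Y$ centralizes $\f_\alpha$. Bracketing with a lift of $Y$ defines a homomorphism from $\f_\alpha$ to the abelian algebra $V^\f$, and this must vanish. So $\omega=0$.
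\end{proof}

\subsection{Uniqueness and compact automorphisms}

\begin{prop}\label{unique}~
\begin{enumerate}
\item Two envelopes of the same type are related by an isomorphism that preserves $\s$, fixes $Z(\s)$ pointwise, and fixes every weight of $\s$.
\item Every compact group $C\subset\Aut(\s)$ extends to some envelope of type $\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Write an envelope as $\f_0\times(\f_1\ltimes\rf)$, where $\f_1$ acts faithfully on $\rf$, and write $\q=\q_0\times\q_1$ accordingly. View $\f_1$ as a subalgebra of $\Der(\rf)$. It embeds in $\Out(\rf)$, and $\q_0$ is the kernel of $\s/\rf\to\Out(\rf)$. By Lemma~\ref{epi}(ii), the image of $\f_1$ in $\Out(\rf)$ is determined by that of $\s$. So $\df=\f_1+\ad(\rf)$ depends only on $\rf$, hence only on the type. Conjugating $\f$ by inner automorphisms from $\rf$, we can make $\f_1$ any prescribed Levi factor of $\df$.

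(i) We may assume that the two envelopes have the same $\f_1$, and hence the same $\q_1$. Take the identity on $\f_1\ltimes\rf$ and the isomorphism of Lemma~\ref{einstein}(ii) on $\f_0$. This fixes $\rf\supset Z(\s)$ pointwise, and it fixes the weights of $\s$ on $\rf$ and on $\s/\rf$.

(ii) Take an envelope of type $\Delta$. By Lemma~\ref{type}(i), $\rf$ is invariant under $\Aut(\s)$. So $C$ preserves $\df$, and we may assume that it preserves $\f_1$. It then preserves $\{X\in\s:\ad(X)|_\rf\in\f_1\}=\q\ltimes Z(\rf)$. The subalgebras complementary to $Z(\rf)$ in this algebra form an affine space, so one of them, $\q'$, is $C$-invariant. It acts on $\rf$ as $\q$ does. Thus $\s=\q_0'\times(\q_1'\ltimes\rf)$. Here $\q_0'$ is $C$-invariant, and so is its centralizer $\q_1'$ in $\q'$. The action on the second factor extends to $\f_1\ltimes\rf$. By Lemma~\ref{einstein}(i), the action on the first extends to $\f_0$ for a suitable isomorphism $\q_0'\to\q_0$.
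\end{proof}

\begin{defin}
Let $\z$ be a subspace of $Z(\s)$. Choose an envelope $\f\ltimes\rf$ of type $\Delta$, and let $\cf$ be maximal among its compact algebras of derivations that kill $\f$ and $\z$. We call $\p=(\f\ltimes\rf)\rtimes\cf$ a \emph{hull} of $(\s,\z)$. For $J\subset\Delta$, set $\p_J=\m+\cf+\f_J+\s$.
\end{defin}

Let $\cf_J$ be the centralizer of $\f_J$ in $\m\times\cf$. Then $\p_J=(\f_J+\s)\rtimes\cf_J$, and $\p_J=(\kf_J\times\cf_J)\oplus\s$ as a vector space.

\begin{lemma}\label{hull}~
\begin{enumerate}
\item Two hulls of $(\s,\z)$ are related by an isomorphism that preserves $\s$ and fixes $\Delta$ pointwise.
\item An element of $\p_\emptyset$ has only real eigenvalues on $\s$ if and only if it lies in $\s$.
\item The centralizer of $\s$ in $\p$ is $Z(\s)$, and every nonzero ideal of $\p_J$ meets $\s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows from Proposition~\ref{unique}(i) and the conjugacy theorems. The algebra $\m\times\cf$ acts faithfully on $\f\ltimes\rf$, and hence on $\s$, by semisimple maps with imaginary eigenvalues. Lie's theorem, applied to $\R Y+\s$ for $Y\in\m\times\cf$, now gives (ii). The normalizer of $\s$ is $\p_\emptyset$, so its centralizer lies in $\s$ by (ii). An ideal of $\p_J$ that misses $\s$ also misses the ideal $\f_J+\s$. It therefore centralizes $\s$ and is zero.
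\end{proof}

\begin{prop}\label{universal}
Let $\g'=\f'\ltimes\rf'$ be an envelope of type $J$, and let $\cf'$ be a compact algebra of derivations of $\g'$ that kills $\f'$ and $\z$. Then there is an embedding $\g'\rtimes\cf'\to\p_J$ that fixes $\z$ pointwise and takes $\s$ onto $\s$, $\f'$ onto $\f_J$, and $\cf'$ into $\cf_J$.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the group of automorphisms of $\s$ fixing $\z$ pointwise, and let $M$ and $C$ be its connected subgroups with Lie algebras $\m$ and $\cf$. We claim that $MC$ is a maximal compact connected subgroup. Let $C_1$ be one. By Proposition~\ref{unique}, after conjugation in $\mathcal A$ it extends to $\f\ltimes\rf$. After further conjugation by inner automorphisms of $\s$, it preserves $\f$ and acts on $\f$ through $M$. It then normalizes $M$, so contains $M$. Thus $C_1=MC_2$ with $C_2$ compact, connected and trivial on $\f$. An automorphism fixing $\f$ and $\z$ pointwise conjugates $C_2$ into $C$. This proves the claim.

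By Proposition~\ref{unique}(i), we may assume that $\g'=\f_J+\s$. The automorphisms of $\g'$ that preserve $\s$ and fix $\z$ pointwise form a real algebraic group. It embeds in $\mathcal A$ and contains $MC$, so $MC$ is a maximal compact connected subgroup of it. After conjugation in this group, $\cf'\subset\m\times\cf$. Now $\cf'$ preserves $\f_J$ and kills $\g'/\rf'$, so $\cf'\subset\cf_J$. Both $\f'$ and $\f_J$ are Levi factors of the subalgebra of $\g'$ killed by $\cf'$. Hence they are conjugate by an inner automorphism from $\rf'$ that commutes with $\cf'$.
\end{proof}

\section{Admissible sets and infinitesimal maximal symmetry}\label{sec:adm}

\subsection{The diagram of a Lie group}
We first pass from $\h$ to a completely solvable algebra. For solvable $\h$ this is the modification of \cite{GW88,Jab19,GJ21}, also known as the real shadow \cite{CKL}. We need a version relative to a representation. A group of real matrices is called \emph{triangular} if it can be triangularized over $\R$.

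\begin{notarem}\label{shadow}
Fix a Levi decomposition $\h=\h_1\ltimes\h_2$, with $\h_1=\h_{nc}\times\h_c$, and an Iwasawa decomposition $\h_{nc}=\kf_H+\q_H$. Let $\rho$ be a representation of $\h$ that has the adjoint representation as a subrepresentation. Let $A_\rho$ be the identity component of the Zariski closure of the group generated by $\rho(\h)$.

The radical of $A_\rho$ is $T\ltimes B_0$, where $B_0$ is connected and triangular and $T$ is a compact torus, which we choose to commute with $\rho(\h_1)$. Let $\varphi:\h\to\tf$ be zero on $\h_1$ and equal to the $\tf$-component of $\rho$ on $\h_2$. The torus acts on $\h$ by automorphisms, fixing $Z(\h)$ pointwise. We have $\tf\cdot\h\subset[\h,\h_2]$, and $\varphi$ vanishes on $[\h,\h]$. So
$$\s_2=\{X-\varphi(X):X\in\h_2\}$$
is an ideal of $\h\rtimes\tf$. The \emph{shadow} of $\h$ is the completely solvable algebra $\s=\q_H\ltimes\s_2$. The algebra $\h_{nc}\ltimes\s_2$ is an envelope of $\s$, and
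\begin{equation}\label{split}
\h\rtimes\tf=(\h_{nc}\ltimes\s_2)\rtimes(\h_c\times\tf)=(\kf_H\times\h_c\times\tf)\oplus\s .
\end{equation}
Extend $\rho$ to $\h\rtimes\tf$ by the inclusion of $\tf$. Then $A_\rho=U_\rho B_\rho$, where $U_\rho$ is the maximal compact subgroup with Lie algebra $\rho(\kf_H\times\h_c\times\tf)$, and $B_\rho$ is the triangular group generated by $\rho(\q_H)$ and $B_0$. Note that $\rho(\s)\subset\Lie B_\rho$.

The possible tori $T$ are conjugate under the centralizer of $\rho(\h_1)$ in the radical. So, having fixed $T$ for $\rho=\ad$, we may choose it for any other $\rho$ so that it restricts onto the fixed one. Restriction then identifies the two shadows.
\end{notarem}

Write $H=\widetilde H/\Gamma$ with $\widetilde H$ simply-connected. The simply-connected group of $\h\rtimes\tf$ is $S_2\rtimes(\widetilde H_1\times\tf)$. Accordingly, write $\gamma\in\Gamma$ as $\exp(Y_\gamma)\kappa_\gamma$, with $Y_\gamma\in\s_2$ and $\kappa_\gamma\in Z(\widetilde H_1)\times\tf$. The element $Y_\gamma$ does not depend on $\rho$.

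\begin{lemma}\label{central}~
\begin{enumerate}
\item If $\gamma$ acts trivially under $\rho$, then $\rho(Y_\gamma)=0$.
\item For $\rho=\ad$, the centralizer of $\h$ in $\h\rtimes\tf$ is central. Hence $Y_\gamma$ is central and $\gamma$ acts trivially on $\h\rtimes\tf$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The image of $\kappa_\gamma$ lies in a compact group, since a connected linear semisimple group has finite center. On the other hand, $\rho(Y_\gamma)$ has real eigenvalues. So both factors of $\gamma$ act trivially, and $\rho(Y_\gamma)=0$.

(ii) If $Y$ centralizes $\h$, then $[\tf,Y]\subset Z(\h)$, which $\tf$ kills. As $\tf$ acts semisimply, $[\tf,Y]=0$. Finally, $\kappa_\gamma$ also fixes $\tf$.
\end{proof}

\begin{defin}\label{def:data}
Let $\s$ be the shadow of $\h$, and let $\z\subset Z(\s)$ be the span of the $Y_\gamma$, $\gamma\in\Gamma$. The data attached to $H$ in the Introduction are the set $\Delta=\Delta(\s)$, the hull $\p$ of $(\s,\z)$, and the type $I$ of $\h_{nc}\ltimes\s_2$.
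\end{defin}

\begin{example}
If $H$ is semisimple, then $I=\Delta$ and $\e_I=\h\times\kf_H\times\h_c$, in agreement with \cite{Oze77,Gor80}. If $H=\R^a\times T^b$, then $\e_I=(\R^a\rtimes\so(a))\times\R^b$. If $\h_{nc}=0$, then every subset of $\Delta$ is admissible.
\end{example}

\subsection{Retracts}
We use the tables of real simple Lie algebras in \cite[Chapter X]{Hel01}. For $\F=\R,\C,\HH$, let $\su(p,q;\F)$ denote $\so(p,q)$, $\su(p,q)$, $\spf(p,q)$ respectively, and define $\su(p;\F)$ in the same way.

\begin{lemma}\label{retract}
Let $\emptyset\ne I_0\subsetneq J$, with both $I_0$ and $J$ connected. If $\kf_{I_0}$ is a retract of $\kf_J$, then up to isomorphism one of the following holds.
\begin{itemize}
\item[(A)] $\f_{I_0}$ is $\slf(3,\R)$ or $\slf(2,\C)$.
\item[(B)] $\f_J=\su(p,q;\F)$ with $p\ge q\ge2$ and $(\F,q)\ne(\R,2)$, and $\f_{I_0}$ is the subalgebra $\slf(q,\F)$ in the stabilizer of a maximal isotropic subspace.
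\item[(C)] $\f_J$ has restricted root system $C_r$, $r\ge2$, with long roots of multiplicity one, and $I_0$ consists of the long simple root.
\end{itemize}
Conversely, $\kf_{I_0}$ is a retract of $\kf_J$ in cases (B) and (C).
\end{lemma}

\begin{proof}
The kernel of a retraction is a nonzero proper ideal, and $\kf_{I_0}$ projects isomorphically onto a complementary ideal. So $\kf_J$ is not simple. The codimension of $\kf_{I_0}$ is at least the number of positive roots of $\f_J$ that are not roots of $\f_{I_0}$. The simple algebras of real rank at least two with $\kf_J$ not simple fall into four families.

\emph{Family 1: $\f_J=\su(p,q;\F)$ with $p\ge q\ge2$.} Here $\f_{I_0}$ is either $\slf(n,\F)$ with $2\le n\le q$, or $\su(p-j,q-j;\F)$ with $0<j<q$.

In the first case, $\kf_{I_0}=\su(n;\F)$ lies diagonally in $\su(p;\F)\times\su(q;\F)$. For $n=q$ it is a retract, and we are in (B) or (C). For $n<q$ it can project onto a nonzero ideal only if $(\F,n,q)=(\R,3,4)$, which is in (A).

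In the second case, $\su(p-j;\F)$ is a retract of $\su(p;\F)$. If it is zero, the pair is $\su(1,1)\subset\su(q,q)$, which is in (C). Otherwise $\F=\R$, $p=4$ and $j=1$. Then $q=2$ gives (A), and $q=4$ gives (B) by triality. The value $q=3$ is impossible, because $\kf_{I_0}$ has a center and $\kf_J$ does not.

\emph{Family 2: the remaining Hermitian algebras,} namely $\spf(n,\R)$, $\so^*(2n)$, $\e_{6(-14)}$, $\e_{7(-25)}$. Here $\kf_J$ is the product of $\R$ and a simple algebra. The codimension is at least two, so $\kf_{I_0}\simeq\R$, and $I_0$ is a root of multiplicity one. This is case (C), unless the root is a short root of $\spf(n,\R)$. For such a root $\kf_{I_0}\subset\su(n)$ is not a retract.

\emph{Family 3: $\f_{4(4)}$, $\e_{6(2)}$, $\e_{7(-5)}$, $\e_{8(-24)}$.} Here $\kf_J$ is the product of $\su(2)$ and a simple algebra. The root system is $F_4$, so the codimension is at least $15$. Thus $\kf_{I_0}\simeq\su(2)$, which is (A).

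\emph{Family 4: $\g_{2(2)}$.} Here $\kf_{I_0}\simeq\R$ and $\kf_J$ is semisimple, so there is no retraction.

It remains to prove the converse in case (C). There $\f_J$ is Hermitian of tube type, and $\f_{I_0}$ corresponds to a factor of a maximal polydisc. So the line $\kf_{I_0}$ has nonzero projection to the center of $\kf_J$, which gives a retraction.
\end{proof}

\subsection{Existence of infinitesimally maximally symmetric metrics}
Admissibility of $J$ can be checked on each component of $J$. If $J$ is admissible, then so is every set between $I$ and $J$. Hence all admissible sets lie in
$$J_*=\{\alpha\in\Delta: I\cup\{\alpha\}\text{ is admissible}\}.$$

\begin{prop}\label{largest}
Let $J$ be a component of $J_*$ such that $\f_{I\cap J}$ has no critical ideal. Then $\kf_{I\cap J}$ is a retract of $\kf_J$.
\end{prop}

\begin{proof}
We may assume that $\emptyset\neq I\cap J\ne J$. Let $I_0$ be any component of $I\cap J$. It has a neighbor $\alpha\in J\setminus I$. Let $J_0\subset J$ be the component of $I\cup\{\alpha\}$ containing $\alpha$. Then $(J_0,I_0)$ is in case (B) or (C) of Lemma~\ref{retract}.

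Suppose that (B) occurs for some $I_0$. Then $J_0=I_0\cup\{\alpha\}$. Since $\slf(q,\F)$ is not critical, $q\ge8$ if $\F=\R$, and $q\ge4$ if $\F=\C$. It follows that the component of $\Delta$ containing $J_0$ has type $B$, $C$, $BC$ or $D$, that $J_0$ consists of its last $q$ nodes, and that $\alpha$ is an end node. For $\F=\R,\C$ this is forced by the shape of the diagram. For $\F=\HH$ it is forced by the multiplicities, which are $4$ on $I_0$ and $3$ for $\alpha$ or $2\alpha$; these occur together only in the algebras $\spf(p',q')$. So $J_0$ has at most one neighbor $\beta$, and $\f_{I_0\cup\{\beta\}}=\slf(q+1,\F)$. As $\su(q+1;\F)$ is simple, $\beta\notin J_*$. Thus $J=J_0$, and we are done.

Otherwise (C) occurs for every $I_0$. A connected diagram has at most one double bond, so $I\cap J=\{\gamma\}$, where $\gamma$ is the longer root of that bond. If $\gamma$ has a neighbor $\beta\ne\alpha$, then $\f_{\{\beta,\gamma\}}=\slf(3,\R)$, and so $\beta\notin J_*$. Hence $(J,\{\gamma\})$ is itself in case (C).
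\end{proof}

\begin{proof}[Proof of Theorem~\ref{seven}(i), assuming the Main Theorem]
It suffices to show that $J_*$ is admissible. If $\h_{nc}$ has no critical ideal, this is Proposition~\ref{largest}.

If $\h$ is unimodular, then so are $\h\rtimes\tf$ and its ideal $\h_{nc}\ltimes\s_2$. So $\tau=\tr\circ\ad_\s$ is the sum of the positive roots of $\h_{nc}$ with multiplicities, and $\tau\in Q_I$. An element $\alpha\in\Delta\setminus I$ would satisfy $(\tau,\alpha)\le0$, contrary to Lemma~\ref{type}(ii). Hence $J_*=\Delta=I$.

Finally, suppose that admissibility fails on a component $J$ of $J_*$. Then $\f_{I\cap J}$ has a critical ideal, so $\dim\kf_I\ge3$. Also $|J\setminus I|\ge2$. If $|J|\ge4$, then $\f_J$ has at least $10$ positive roots, so $\dim\s\ge14$. If $|J|=3$, then the critical ideal is $\slf(2,\C)$, so some root has multiplicity two. There are then at least $12$ positive roots counted with multiplicity, and $\dim\s\ge15$. In both cases $\dim\h\ge\dim\s+\dim\kf_I\ge17$.
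\end{proof}

\subsection{Groups with no infinitesimally maximally symmetric metric}

\begin{example}\label{ex}
In each row of the following table, the simple roots of $\f$ form a set $I\sqcup\{\alpha,\beta\}$. The node $\beta$ is the first node in Bourbaki's numbering, and $\alpha$ is its only neighbor.
$$\begin{array}{l|l|l|l|l}
\f_I&\f_{I\cup\{\alpha\}}&\f&\kf_I&\kf\\ \hline
\slf(3,\R)&\so(3,3)&\slf(5,\R)&\so(3)&\so(5)\\
\slf(4,\R)&\so(4,4)&\so(5,5)&\so(4)&\so(5)\times\so(5)\\
\slf(5,\R)&\so(5,5)&\e_{6(6)}&\so(5)&\spf(4)\\
\slf(6,\R)&\so(6,6)&\e_{7(7)}&\so(6)&\su(8)\\
\slf(7,\R)&\so(7,7)&\e_{8(8)}&\so(7)&\so(16)\\
\slf(2,\C)&\su(2,2)&\so(5,3)&\so(3)&\so(5)\times\so(3)\\
\slf(3,\C)&\su(3,3)&\e_{6(2)}&\su(3)&\su(6)\times\su(2)
\end{array}$$
Let $H$ be a connected group with Lie algebra $\f_I+\q$. Its Levi factor is $\f_I$, and its shadow is $\q$. Since $\Delta(\q)$ is linearly independent, it is the set of simple roots of $\f$, and $\p=\f$.

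The set $I\cup\{\alpha\}$ is admissible by case (B) of Lemma~\ref{retract}. The set $I\cup\{\beta\}$ is admissible because $\beta$ is not adjacent to $I$. Their union is not admissible. Indeed, in the sixth row $\kf_I$ is a proper subalgebra of the simple ideal $\so(5)$, and in the other rows it is not isomorphic to an ideal of $\kf$. The two maximal admissible sets have the same size, and only one is connected. So $H$ has exactly two maximal isometry algebras.
\end{example}

The first row can be seen directly. Let $P_{4,1}$ and $P_{3,2}$ be the connected block triangular subgroups of $\operatorname{SL}(5,\R)$ with the indicated blocks. The group $H$ of Theorem~\ref{seven}(iii) acts simply transitively on $P_{3,2}/\operatorname{SO}(2)$. Because $\operatorname{SO}(4)=\operatorname{SO}(3)\operatorname{Sp}(1)$, it also acts simply transitively on $P_{4,1}/\operatorname{Sp}(1)$. Its maximal isometry algebras are $\Lie P_{3,2}\times\so(3)$ and $\Lie P_{4,1}\times\so(3)$, of dimensions $21$ and $23$.

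\begin{proof}[Proof of Theorem~\ref{seven}(ii) and (iii), assuming the Main Theorem]
Multiply a group from Example~\ref{ex} by any semisimple group. This adds the same components to $I$ and to $\Delta$. There are still two maximal admissible sets, of the same size and with different numbers of components. This proves (ii).

For $H^N$, a maximal admissible set amounts to a choice of $\alpha$ or $\beta$ in each factor. All these sets have the same size, and $\Sigma$ contains the permutations of the factors. Two of them are therefore equivalent exactly when $\alpha$ is chosen equally often. This proves (iii).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

The three steps below prove the three statements in order.

\subsection{Step 1: Embedding an isometry algebra in $\e_J$}
We use two known results.

\begin{prop}\label{cited}~
\begin{enumerate}
\item \cite{Oze77,Ksz78} Suppose that a compact Lie algebra $\uf$ is the vector space direct sum of subalgebras $\uf'$ and $\lf$. Then $\uf$ is a product of ideals $\uf_1\times\uf_2$ such that the projections $\uf'\to\uf_1$ and $\lf\to\uf_2$ are isomorphisms.
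\item \cite{Mos61,Vin61} The maximal connected triangular subgroups of a connected linear Lie group are conjugate.
\end{enumerate}
\end{prop}

Let $\g$ be an isometry algebra of $H$. Then $\g=\h\oplus\lf$ as a vector space, where the isotropy algebra $\lf$ contains no nonzero ideal and $\ad(\lf)$ generates a compact group. The group $\Gamma$ acts trivially on $\g$.

\subsubsection*{Aligning $\h$ and $\g$.}
Apply Notation~\ref{shadow} to $\h$ with $\rho=\ad_\g|_\h$, obtaining $A_H=U_HB_H$, $\tf_H$, $\varphi$ and $\s$. Apply it also to $\g$ with its adjoint representation, obtaining $A_G=U_GB_G$, $\kf_G$, $\tf_G$, $\s_{G,2}$ and $\s_G$.

The subalgebra $\Lie A_H+\ad\g=\Lie A_H+\ad\lf$ is generated by algebraic subalgebras. So it is algebraic, and it equals $\Lie A_G$. Let $U$ be a maximal compact subgroup of $A_G$ whose Lie algebra contains $\ad\lf$. Then $A_H$ acts isometrically on $A_G/U$ with an open orbit, hence transitively. So $U_H\subset aUa^{-1}$ for some $a\in A_H$. Since $a$ is an automorphism of $\g$ preserving $\h$, we may replace $\lf$ by $a(\lf)$ and assume that $U_H\subset U$.

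Now $B_H$ is transitive on $A_G/U$. Connected triangular subgroups act freely there, so $B_H$ is a maximal one. By Proposition~\ref{cited}(ii), we may move the choices made for $\g$ by an element of $A_G$ so that $B_G=B_H$, and then by an element of $B_H$ so that $U_G=U$.

\subsubsection*{Producing an envelope.}
Set
$$\g^*=(\g\rtimes\tf_G)\times\tf_H,\quad \uf^*=\kf_G\times\g_c\times\tf_G,\quad \s^*=\s_G\times\tf_H,\quad \rf^*=\s_{G,2}\times\tf_H,$$
where the factor $\tf_H$ is central. Thus $\g^*=\uf^*\oplus\s^*$. Let $\mu:\g^*\to\Der(\g)$ be the action on the ideal $\g$. It takes $\uf^*$ isomorphically onto $\Lie U$, and it takes $\s^*$ into $\Lie B_H$. Hence $\s^*=\mu^{-1}(\Lie B_H)$. By Lemma~\ref{central}(ii), $\z^*=\ker\mu$ is the center of $\g^*$. It lies in $\rf^*$.

Let $\iota:\Lie U\to\uf^*$ be the inverse of $\mu$, and define
$$j:\h\rtimes\tf_H\to\g^*,\qquad j(X+D)=(X+\iota(D),\,D).$$
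This is an injective homomorphism with $\mu\circ j=\rho$. We identify $\s$ with $j(\s)\subset\s^*$. By Lemma~\ref{central}(i), $\z\subset\z^*$. By \eqref{split}, $\mu(\g^*)\subset\rho(\h)+\Lie U=\mu(\s)+\Lie U$. Intersecting with $\Lie B_H$ gives $\s^*=\s+\z^*$. Moreover,
$$\s\cap\z^*=\{X-\varphi(X):X\in\w\},\qquad\text{where }\w=\{X\in\h_2:\ad_\g X\in\tf_H\}.$$
Choose a complement $\z_1$ of $\s\cap\z^*$ in $\z^*$, in general position with respect to $Z(\g)=\g\cap\z^*$. Then $\s^*=\s\times\z_1$, and $\z_0=\z_1\cap\g$ satisfies
\begin{equation}\label{z0}
\dim\z_0=\max(0,\ \dim Z(\g)-\dim\w).
\end{equation}
The algebra $\g'=(\g_{nc}\ltimes\rf^*)/\z_1$ is an envelope of $\s$. Let $J$ be its type.

Write $\g_c\times\tf_G=\cf_0\times\cf'$, where $\cf_0$ is the kernel of the action on $\g'$. By complete reducibility, $\cf_0$ centralizes $\g_{nc}\ltimes\rf^*$. Its center is therefore central in $\g^*$, and so vanishes, since $\mu$ is injective on $\uf^*$. Thus $\cf_0$ is a compact semisimple ideal of $\g$, and
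$$\g^*/\z_1=(\g'\rtimes\cf')\times\cf_0 .$$
As $\cf'$ kills $\g_{nc}$ and $\z$, Proposition~\ref{universal} embeds the first factor in $\p_J$.

The kernel of $\g\to\g^*/\z_1$ is $\z_0$. Projecting onto the invariants of the reductive algebra $\g_{nc}\times\g_c\times\tf_G$ shows that $\z^*\cap[\g^*,\g^*]\subset[\rf^*,\rf^*]\subset\s$. Hence $\z_0\cap[\g,\g]=0$, and $\z_0$ is a direct factor of $\g$. We obtain an embedding
\begin{equation}\label{emb}
\g\hookrightarrow\p_J\times\cf_0\times\z_0 .
\end{equation}

\subsubsection*{The set $J$ is admissible.}
The algebra $\h_{nc}$ has no nonzero homomorphism to a compact algebra, so it lies in $\g_{nc}\ltimes\rf^*$. Thus the envelope $\h_{nc}+\s$ embeds in $\g'$. By Lemma~\ref{type}(iii), $I\subset J$ and the image is $(\g_{nc})_I+\s$.

We claim that $\kf_H\subset\kf_G$. Let $X\in\kf_H$. Since $\mu(X)\in\Lie U$, we can write $X=Y+W$ with $Y\in\kf_G$ and $W\in Z(\g)\cap[\g,\g]$. In a faithful representation of $\g$, the commuting elements $X$ and $Y$ are semisimple and $W$ is nilpotent. So $W=0$, as claimed. Comparing dimensions gives $\kf_H=\kf_G\cap(\g_{nc})_I$. By Proposition~\ref{unique}(i) and the conjugacy of Iwasawa decompositions, the pair $(\kf_G,\kf_H)$ is isomorphic to $(\kf_J,\kf_I)$.

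The algebra $\uf=\{X\in\g:\ad X\in\Lie U\}$ is compact and contains $\lf$. So $\uf=\uf'\oplus\lf$, where $\uf'=\uf\cap\h$. Since $U\cap A_H=U_H$, we have
$$\uf'=\kf_H\times\h_c\times\w .$$
Here $\w$ is a solvable ideal of a compact algebra, so it is abelian. Proposition~\ref{cited}(i) gives a retraction $\uf\to\uf_1\simeq\uf'\to\kf_H$. Its restriction to $\kf_G$ shows that $J$ is admissible.

\subsubsection*{The compact factor.}
Identify $\uf_1$ with $\uf'$, and write its elements as $x=(x_1,x_2,x_3)$. We have $\lf=\{(\psi(y),y):y\in\uf_2\}$ for a homomorphism $\psi=(\psi_1,\psi_2,\psi_3):\uf_2\to\uf_1$. On the subalgebra $\cf_0\times Z(\g)$ of $\uf_1\times\uf_2$, define
$$\Theta(x,y)=\big(\psi_1(y)-x_1,\ x_2,\ \psi_2(y),\ \psi_3(y)-x_3\big)\in\kf_H\times\h_c\times\h_c\times\w .$$
This subalgebra commutes with $\kf_H$, so $x_1$ is central in $\kf_H$, and $\Theta$ is a homomorphism. Its kernel lies in $\lf$. Every ideal of $\cf_0\times Z(\g)$ is an ideal of $\g$, so $\Theta$ is injective.

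The last component of $\Theta$ vanishes on $\cf_0$. By \eqref{z0}, it also vanishes on a subspace of $Z(\g)$ of dimension $\dim\z_0$. Hence $\cf_0\times\z_0$ embeds in $\kf_I\times\h_c\times\h_c$. Together with \eqref{emb}, this proves statement (i).

\subsection{Step 2: Constructing the metrics}
Let $J$ be admissible. Extend a retraction $\kf_J\to\kf_I$ by zero to $\pi:\kf_J\times\cf_J\to\kf_I$. Take $\rho=\ad$ in Notation~\ref{shadow}, and apply Proposition~\ref{universal} to $\h_{nc}\ltimes\s_2$ and the derivations induced by $\h_c\times\tf$. We obtain a homomorphism $i:\h\rtimes\tf\to\p_I\subset\p_J$. It fixes $\z$ pointwise, takes $\s$ and $\h_{nc}$ isomorphically onto $\s$ and $\f_I$, and takes $\h_c\times\tf$ into $\m\times\cf$. We may choose $\kf_H$ so that $i(\kf_H)=\kf_I$.

Let $X\mapsto X_c$ be the projection of $\h\rtimes\tf$ onto $\h_c$. Define a homomorphism $\eta:\h\rtimes\tf\to\e_J$ and a subalgebra $\lf\subset\e_J$ by
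$$\eta(X)=(i(X),0,X_c,0),\qquad \lf=\{(Y,\pi(Y),V,V):Y\in\kf_J\times\cf_J,\ V\in\h_c\}.$$
The subalgebra $\lf$ is compactly embedded. An ideal contained in $\lf$ projects to zero in $\p_J$, by Lemma~\ref{hull}(iii). It then lies in the diagonal of $\h_c\times\h_c$, and so is zero.

Suppose that $X\in\h$ and $\eta(X)\in\lf$. Then $X_c=0$, so $X=Y+X'$ with $Y\in\kf_H$ and $X'\in\q_H+\h_2$. The $\s$-component of $i(X)$ is $i(X'-\varphi(X'))$. It must vanish, so $X'=0$. Then $i(Y)=\pi(i(Y))=0$, and $X=0$. The codimension of $\lf$ is $\dim\s+\dim\kf_I+\dim\h_c=\dim\h$. Thus $\eta$ embeds $\h$, and $\e_J=\eta(\h)\oplus\lf$.

Choose an $\lf$-invariant inner product on $\e_J/\lf\simeq\h$. It defines a germ of Riemannian manifold on which $\e_J$ acts effectively by Killing fields, with $\h$ acting locally simply transitively. This is the germ of the corresponding left-invariant metric on $\widetilde H$. Local Killing fields on a simply-connected analytic Riemannian manifold extend globally \cite{Nom60}. So $\e_J$ is an algebra of Killing fields on $\widetilde H$, in which $\eta(\h)$ generates the left translations.

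These fields descend to $H$ provided that each $\gamma\in\Gamma$ acts trivially on $\e_J$. This is clear on the last three factors. On $\p_J$, the element $Y_\gamma\in\z$ is central, so $\Ad(\gamma)=\Ad(\kappa_\gamma)$ is semisimple. By Lemma~\ref{central}(ii), $\Ad(\gamma)$ is trivial on $\s$, and hence on the ideal $\f_J+\s$. The image of $\Ad(\gamma)-1$ therefore centralizes $\s$, and lies in $Z(\s)$ by Lemma~\ref{hull}(iii). So $\Ad(\gamma)$ is also unipotent, and thus trivial. This proves statement (ii).

\subsection{Step 3: Comparing the algebras $\e_J$}
If $\sigma\in\Sigma$, then $\e_J\simeq\e_{\sigma(J)}$, because inner automorphisms of $\f$ lift to $\e_\Delta$. This gives one implication of (iii). Conversely, let $\theta:\e_J\to\e_{J'}$ be an embedding.

We use Moore's description of amenable subgroups \cite{Moo79}. In an algebra $\f$ of noncompact type, every subalgebra with compact Levi factor is conjugate into $\kf_E+\m+\rad(\f_E+\q)$ for some set $E$ of simple roots. The latter has codimension $\dim\n+|E|$. So such a subalgebra has codimension at least $\dim\n$, with equality only if it is a minimal parabolic subalgebra. Apply this to the image of $\theta(\e_\emptyset)$ in the quotient $\f_{J'}$ of $\e_{J'}$. Comparing codimensions, we see that $\theta(\e_\emptyset)$ is the preimage of a minimal parabolic subalgebra. After composing with an inner automorphism, $\theta(\e_\emptyset)=\e_\emptyset$.

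By Lemma~\ref{hull}(ii), $\tilde\s=\s\times Z(\kf_I)$ is the set of elements of $\e_\emptyset$ with real adjoint eigenvalues. So $\theta$ preserves $\tilde\s$. Multiplying or dividing envelopes by $Z(\kf_I)$ shows that $\Delta(\tilde\s)=\Delta$. Thus $\theta$ induces a permutation $\sigma$ of $\Delta$. The envelope $\theta(\f_J+\tilde\s)$ has type $\sigma(J)$. It lies in the ideal $\f_{J'}+\tilde\s$, since the quotient of $\e_{J'}$ by this ideal is compact. By Lemma~\ref{type}(iii), $\sigma(J)\subset J'$.

It remains to show that $\sigma\in\Sigma$. Let $\tilde\z=Z(\e_\emptyset)$, so that $\z\times Z(\kf_I)\subset\tilde\z\subset Z(\tilde\s)$. We claim that $\tilde\p=\p\times Z(\kf_I)$ is a hull of $(\tilde\s,\tilde\z)$. Indeed, $\cf$ kills $\tilde\z$. Any compact algebra of derivations of $(\f\ltimes\rf)\times Z(\kf_I)$ that kills $\f$ and $\tilde\z$ acts faithfully on the quotient $\f\ltimes\rf$, killing $\f$ and $\z$. So it has dimension at most $\dim\cf$, which proves the claim.

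Since $\theta$ preserves $\tilde\z$, the embedding $\theta:\tilde\s\to\tilde\p$ makes $\tilde\p$ a hull of $(\tilde\s,\tilde\z)$ in a second way. Lemma~\ref{hull}(i) gives an automorphism of $\tilde\p$ that preserves $\tilde\s$ and induces $\sigma$. As $\tilde\p$ is a direct factor of $\e_\Delta$, we conclude that $\sigma\in\Sigma$. This completes the proof of Theorem~\ref{main}. \qed

\end{document}
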